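\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\Var}{Var}

\title{An Elementary Proof of Exponential Stability\\
for a Nonlocal Traffic Flow Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the nonlocal LWR model, each vehicle chooses its speed from a weighted
average of the density ahead. Huang and Du proved that on a ring road, with a
linear speed law and a non-increasing, non-constant weight, the density
converges exponentially to the uniform flow. Their proof combines a spectral
estimate, a rearrangement inequality and a maximum principle. We give a
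one-page proof that needs none of the three. After the energy identity, it uses
the triangle, arithmetic--geometric mean and Cauchy--Schwarz inequalities, once
each. The decay rate is explicit and proportional to the mean density rather
than the minimum density, so the road may be partly empty. A short supplement
covers weak solutions and improves the rate of Huang and Du.
\end{abstract}

\section{Introduction}\label{sec:intro}

A connected vehicle can react to traffic well beyond the car in front of it.
Whether this helps to remove traffic waves depends on how the information is
weighted. Huang and Du \cite{HD} showed, for a macroscopic model on a ring road,
that waves die out exponentially when nearby traffic receives more weight than
distant traffic. The aim of this paper is to give a short, self-contained proof
of their theorem.

\subsection{Background mathematical models}

Conservation of vehicles links the density $\rho(x,t)$ and the velocity $u(x,t)$
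through $\partial_t\rho+\partial_x(\rho u)=0$. The Lighthill--Whitham--Richards
(LWR) model \cite{LW,Ri} closes this equation by setting $u=U(\rho)$ for a
decreasing speed function $U$.

\subsection{Nonlocal LWR model}

In the nonlocal version \cite{BG,GS}, the speed function is evaluated at an
average of the density over a stretch of length $\delta>0$ ahead of the vehicle:
\begin{equation}\label{eq:model}
 \partial_t\rho+\partial_x\bigl(\rho\,U(q)\bigr)=0,\qquad
 q(x,t)=\int_0^\delta\rho(x+s,t)\,w_\delta(s)\,ds.
\end{equation}
The weight $w_\delta$ is called the kernel. Every constant density solves
\eqref{eq:model}, and we study the stability of these uniform flows.

\subsection{Related work}

Well-posedness of \eqref{eq:model} was established in \cite{BG,GS,KP}; see
\cite{CGN} for periodic systems with smooth kernels. On stability, Karafyllis,
Theodosis and Papageorgiou \cite{KTP} treated a ring road with an additional
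look-behind term, and Friedrich, G\"ottlich and Herty \cite{FGH} treated traffic
controlled by a leading vehicle.

The closest work is \cite{HD}, whose statements we number as in its arXiv
version. There the derivative of the $\mathbf L^2$ energy is estimated in three
steps. A maximum principle keeps the density above its initial minimum. A
Hardy--Littlewood rearrangement inequality, proved by discretization and two
limit processes, removes the nonlinearity. Fourier analysis and the
Riemann--Lebesgue lemma then give a nonlocal Poincar\'e inequality. A variant
\cite[Remark~5]{HD} uses the relative entropy of \cite{KTP} and avoids
rearrangement. It still needs the other two steps, and it gives
\eqref{eq:main} below only with an extra factor
$(\rho_{\max}/\rho_{\min})^{1/2}$. We know of no other proof.

We keep from \cite{HD} the energy, the integration by parts against
$w_\delta'$, and the plan of closing the estimate with a Poincar\'e inequality.
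The quadratic energy was used earlier, together with rearrangement, by Bressan
and Shen \cite{BS} in the study of the local limit. The form \eqref{eq:energy}
of the energy identity appears, for the constant kernel on the line, in Coclite,
De Nitti and Huang \cite[Section~3]{CDH}.

Two devices come from the theory of Markov chains. The first inequality of
Lemma~\ref{lem:nonlinear} is the case $p=3$ of the non-reversible
Stroock--Varopoulos inequality; see \cite[Section~2]{DS96}. Splitting a long
shift into short ones, as in Lemma~\ref{lem:poincare}, is the path method of
\cite{DS93}. Both are proved below in a few lines. Our contribution is to
observe that, applied to $\rho^{3/2}$, they replace all three steps of
\cite{HD}.

\subsection{Main results}

The ring road has length one. We write $\rho_0=\rho(\cdot,0)$ and
$\bar\rho=\int_0^1\rho_0\,dx$. The assumptions of \cite{HD} are the following.
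\begin{itemize}
 \item[({\bf A1})] $\rho$ is $1$-periodic in $x$.
 \item[({\bf A2})] $U(\rho)=1-\rho$.
 \item[({\bf A3})] $w_\delta\in\mathbf C^1([0,\delta])$ is nonnegative,
 non-increasing and non-constant, and has integral one.
 \item[({\bf A4})] $0<\rho_{\min}\le\rho_0\le\rho_{\max}\le1$.
 \item[({\bf A5})] $\rho$ is of class $\mathbf C^1$ for $t\ge0$.
\end{itemize}
By ({\bf A3}), the continuous function $w_\delta'$ is negative somewhere. We can
therefore fix a number $\eta>0$ and an integer $n\ge1$, depending only on the
kernel, such that
\begin{equation}\label{eq:interval}
 -w_\delta'\ge\eta\quad\text{on an interval $I\subset[0,\delta]$ of length $1/n$.}
\end{equation}

\begin{thm}\label{thm:main}
Assume \textup{({\bf A1})--({\bf A3})} and \textup{({\bf A5})}, and let $\rho$
solve \eqref{eq:model} with $\rho_0\ge0$. Then
\begin{equation}\label{eq:main}
 \norm{\rho(\cdot,t)-\bar\rho}_{\mathbf L^2}
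 \le e^{-\lambda t}\norm{\rho_0-\bar\rho}_{\mathbf L^2},\qquad t\ge0,
\end{equation}
with $\lambda=\eta\bar\rho/(3n^3)$. In particular, under \textup{({\bf A4})} the
estimate holds with $\lambda=\eta\rho_{\min}/(3n^3)>0$, which depends only on
$\delta$, $w_\delta$ and $\rho_{\min}$.
\end{thm}

\begin{rem}
The last sentence of Theorem~\ref{thm:main} is the main theorem of Huang and Du
\cite[Theorem~3]{HD}. The first part also gives exponential decay when $\rho_0$
vanishes on part of the road. They observed this numerically and left its proof
as a problem \cite[Experiment~5]{HD}.
\end{rem}

Sections~\ref{sec:energy} and~\ref{sec:proof} contain the whole proof of
Theorem~\ref{thm:main}. Section~\ref{sec:discussion} removes ({\bf A5}) and
sharpens the rate, and Section~\ref{sec:conclusion} concludes.

\section{Stability analysis}

We first express the energy dissipation as an average over shifts, and then
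bound it from below by two lemmas. Integrals in $x$ are taken over $[0,1]$. For a
bounded measurable $1$-periodic function $f$, put
\begin{gather*}
 \Var f=\int f^2\,dx-\Bigl(\int f\,dx\Bigr)^2,\\
 D_f(s)=\int\bigl[f(x+s)-f(x)\bigr]^2dx,\qquad
 J_f(s)=\int f(x)^2\bigl[f(x)-f(x+s)\bigr]dx.
\end{gather*}
Let $\mu$ be the measure $-w_\delta'(s)\,ds$ on $[0,\delta]$ plus a point mass
$w_\delta(\delta)$ at $s=\delta$. It is nonnegative by ({\bf A3}).

\subsection{Energy estimate}\label{sec:energy}

Under ({\bf A2}), equation \eqref{eq:model} reads
\begin{equation}\label{eq:transport}
 \partial_t\rho+(1-q)\,\partial_x\rho=\rho\,\partial_xq.
\end{equation}
Along each curve $\dot x=1-q$ we have $\dot\rho=\rho\,\partial_xq$, so $\rho$
stays nonnegative. Since
$\partial_x\rho(x+s,t)=\partial_s[\rho(x+s,t)-\rho(x,t)]$, an integration by
parts in $s$ gives
\begin{equation}\label{eq:qx}
 \partial_xq(x,t)=\int\bigl[\rho(x+s,t)-\rho(x,t)\bigr]\,d\mu(s).
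\end{equation}
Mass is conserved, so $\Var\rho=\norm{\rho-\bar\rho}_{\mathbf L^2}^2
=\int\rho^2\,dx-\bar\rho^2$. Multiplying \eqref{eq:transport} by $2\rho$ gives
$\partial_t(\rho^2)+\partial_x\bigl((1-q)\rho^2\bigr)=\rho^2\partial_xq$. Hence
\begin{equation}\label{eq:energy}
 \frac{d}{dt}\Var\rho=\int\rho^2\,\partial_xq\,dx=-\int J_\rho\,d\mu.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{lemm}[Nonlocal Poincar\'e inequality]\label{lem:poincare}
For every bounded measurable $1$-periodic $f$,
\[
 \int D_f\,d\mu\ge\frac{2\eta}{n^3}\Var f.
\]
\end{lemm}

\begin{proof}
A shift by $ns$ consists of $n$ shifts by $s$, so the triangle inequality in
$\mathbf L^2$ gives $D_f(ns)\le n^2D_f(s)$. As $s$ runs over $I$, the point $ns$
runs over one full period of $D_f$. Therefore, by \eqref{eq:interval},
\[
 2\Var f=\int_0^1D_f(r)\,dr=n\int_ID_f(ns)\,ds
 \le n^3\int_ID_f(s)\,ds\le\frac{n^3}{\eta}\int D_f\,d\mu.\qedhere
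\]
\end{proof}

\begin{lemm}\label{lem:nonlinear}
Let $\rho\ge0$ be bounded, measurable and $1$-periodic, with mean $\bar\rho$, and
let $f=\rho^{3/2}$. Then
\[
 J_\rho(s)\ge\tfrac13D_f(s)\quad\text{for all }s,
 \qquad\text{and}\qquad \Var f\ge\bar\rho\,\Var\rho.
\]
\end{lemm}

\begin{proof}
For $a,b\ge0$, the arithmetic--geometric mean inequality gives
$3a^2b\le a^3+2(ab)^{3/2}$. Taking $a=\rho(x)$ and $b=\rho(x+s)$, we get
\[
 3J_\rho(s)\ge2\int f(x)^2\,dx-2\int f(x)f(x+s)\,dx=D_f(s).
\]
By Cauchy--Schwarz, $(\int f\,dx)^2\le\bar\rho\int\rho^2\,dx$. Since
$\int\bar\rho^2(\rho-\bar\rho)\,dx=0$, it follows that
\[
 \Var f\ge\int\rho^2(\rho-\bar\rho)\,dx
 =\int(\rho+\bar\rho)(\rho-\bar\rho)^2\,dx\ge\bar\rho\,\Var\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $f=\rho(\cdot,t)^{3/2}$, identity \eqref{eq:energy} and the two lemmas give
\[
 \frac{d}{dt}\Var\rho\le-\frac13\int D_f\,d\mu
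 \le-\frac{2\eta}{3n^3}\Var f\le-\frac{2\eta\bar\rho}{3n^3}\Var\rho.
\]
Integrating in time yields \eqref{eq:main}. Under ({\bf A4}) we have
$\bar\rho\ge\rho_{\min}$, which proves the last assertion.
\end{proof}

\subsection{Further discussions on the main results}\label{sec:discussion}

This subsection is not needed for Theorem~\ref{thm:main}. It shows that the same
argument reaches weak solutions, and that the simpler proof costs nothing in the
rate. By a weak solution we mean a bounded function
$\rho\in\mathbf C([0,\infty);\mathbf L^1([0,1]))$, extended periodically, that
satisfies \eqref{eq:model} in the sense of distributions. For such solutions,
\eqref{eq:main} is stated under ({\bf A4}) in \cite[Theorem~4]{HD}, with a sketch
based on vanishing viscosity.

Define
\[
 \gamma_k=\int(1-\cos2\pi ks)\,d\mu(s)
 =2\pi k\int_0^\delta\sin(2\pi ks)\,w_\delta(s)\,ds,
 \qquad \gamma=\inf_{k\ge1}\gamma_k.
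\]
The rate obtained in \cite{HD} is $\gamma\rho_{\min}$, written there as
$\nu(\delta)\alpha\rho_{\min}$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
 \int D_f\,d\mu=2\sum_{k\ne0}\gamma_{|k|}\,|\hat f(k)|^2\ge2\gamma\Var f.
\end{equation}
Applying Lemma~\ref{lem:poincare} to $f=\cos2\pi kx$ shows that
$\gamma\ge\eta/n^3>0$.

\begin{thm}\label{thm:weak}
Assume \textup{({\bf A1})--({\bf A3})}, and let $\rho$ be a weak solution of
\eqref{eq:model} with $\rho_0\ge m$ a.e., for a constant $m\ge0$. Then
\eqref{eq:main} holds with
\[
 \lambda=\frac{\gamma}{3}\,(\bar\rho+2m)\ge\gamma m.
\]
\end{thm}

\begin{proof}
We first justify the chain rule by a one-dimensional form of the smoothing
argument of DiPerna and Lions \cite{DL}. The function
$q=\int_x^{x+\delta}\rho(y,t)w_\delta(y-x)\,dy$ is Lipschitz in $x$, and
\eqref{eq:qx} holds a.e. In particular, $\partial_xq$ is bounded. Write
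$g_h(x)=h^{-1}\int_x^{x+h}g(y)\,dy$ and $u=1-q$. Then
\[
 \partial_x\rho_h=\frac{\rho(x+h)-\rho(x)}{h},\qquad
 \partial_t\rho_h=-\frac{(u\rho)(x+h)-(u\rho)(x)}{h}.
\]
So $\rho_h$ is Lipschitz in $(x,t)$, and
$\partial_t\rho_h+u\,\partial_x\rho_h=\rho(x+h)\,(\partial_xq)_h$ a.e. Multiply
this equation by $\beta'(\rho_h)$, where $\beta\in\mathbf C^1(\mathbb R)$.
Integrate over $[0,1]\times[0,t]$, and integrate the transport term by parts. As
$h\to0$, all remaining factors stay bounded and converge in $\mathbf L^1$. We
obtain
\begin{equation}\label{eq:renorm}
 \int\beta(\rho(x,t))\,dx-\int\beta(\rho_0)\,dx
 =\int_0^t\!\!\int P(\rho)\,\partial_xq\,dx\,d\tau,
 \qquad P(r)=r\beta'(r)-\beta(r).
\end{equation}
The choices $\beta(r)=r$ and $\beta(r)=r^2$ give conservation of mass and the
identity \eqref{eq:energy}, integrated in time.

Next we show that $\rho\ge m$. For $\beta(r)=\min(r,0)^2$ we have $P=\beta$, so
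Gronwall's lemma gives $\rho\ge0$. For $\beta(r)=(m-r)_+^2$ we have
$P(r)=-(m^2-r^2)_+$ on $[0,\infty)$, which is non-decreasing. A primitive $G$ of
$P$ is therefore convex there, and $P(a)(b-a)\le G(b)-G(a)$ for $a,b\ge0$. By
\eqref{eq:qx} and periodicity, the right side of \eqref{eq:renorm} is then at
most zero. Hence $\rho\ge m$ a.e.

Finally, let $g=\rho-m\ge0$. It has mean $\bar\rho-m$, and $\Var g=\Var\rho$.
Expanding $\rho^2=m^2+2mg+g^2$ gives $J_\rho=mD_g+J_g$. By \eqref{eq:parseval}
and Lemma~\ref{lem:nonlinear} applied to $g$,
\[
 \int J_\rho\,d\mu\ge2\gamma m\Var\rho+\frac{2\gamma}{3}(\bar\rho-m)\Var\rho
 =2\lambda\Var\rho.
\]
Together with \eqref{eq:energy}, this proves the theorem.
\end{proof}

\begin{rem}\label{rem:sharp}
The rate in Theorem~\ref{thm:weak} is within a factor of three of the best
possible one. Take $0<\bar\rho<1$ and
$\rho_0=\bar\rho+\varepsilon\cos2\pi kx$, with $\varepsilon>0$ so small that
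({\bf A4}) holds. A weak solution exists under ({\bf A1})--({\bf A4}); see
\cite[Theorem~2]{HD}. For this datum
$J_{\rho_0}(s)=\bar\rho\,\varepsilon^2(1-\cos2\pi ks)$ and
$\Var\rho_0=\varepsilon^2/2$, so
\[
 \frac{d}{dt}\Var\rho\,\Big|_{t=0}=-2\gamma_k\,\bar\rho\,\Var\rho_0.
\]
Thus \eqref{eq:main} cannot hold for all data of mean $\bar\rho$ with any
$\lambda>\gamma\bar\rho$. Theorem~\ref{thm:weak} gives at least
$\gamma\bar\rho/3$, and its rate tends to $\gamma\bar\rho$ as $m\to\bar\rho$.
\end{rem}

\begin{rem}
For the constant kernel, $\mu$ is a single point mass and there is no interval as
in \eqref{eq:interval}. In that case
$\gamma=\inf_{k\ge1}(1-\cos2\pi k\delta)/\delta=0$ for every $\delta$. This
agrees with the persistent traveling waves exhibited in \cite{HD,KTP} for
rational values of $\delta$.
\end{rem}

\section{Conclusions and future work}\label{sec:conclusion}

The exponential stability of the nonlocal LWR model follows from one energy
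identity and three elementary inequalities. Monotonicity of the kernel makes
every shift dissipate energy. Strict decrease on one interval is enough to
control all shifts around the ring. Working with $\rho^{3/2}$ removes the need
for a positive lower bound on the density, so the decay is governed by the total
number of vehicles.

The linear speed law is used in \eqref{eq:energy}. For a general $U$, the
dissipation carries the variable weight $-U'(q)$, and the proof of
Lemma~\ref{lem:nonlinear} no longer applies. It would be interesting to find an
equally short argument in that setting, and to determine the optimal rate in
\eqref{eq:main}.

\end{document}
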